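# Roughening Of The Integer-Valued Random-Field Gaussian Free Field In Four Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the integer-valued Gaussian free field on $\mathbb Z^4$, placed in an i.i.d. random field whose characteristic function has compact support, undergoes a roughening transition in the strength $\lambda$ of the field. At low temperature and small $\lambda$ the heights have bounded variance. Above an explicit value of $\lambda$, and at every temperature including zero, the height at the centre of a box of radius $L$ has variance of exact order $\log L$. In dimensions five and higher the surface instead remains localised at strong disorder. For this class of disorder, this settles the strong disorder problem of Dario, Harel and Peled in all dimensions $d\ge4$. The class contains arbitrarily small perturbations of the Gaussian law but not the Gaussian law itself, for which we obtain logarithmic growth only up to an exponentially large scale.

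## 1 Introduction

This paper concerns the random surface $\phi:\Lambda\to\mathbb Z$ with Hamiltonian
$$H(\phi)=\frac12\sum_{x\sim y}(\phi(x)-\phi(y))^2-\lambda\sum_{x\in\Lambda}\eta(x)\phi(x),\tag{1}$$
where $\Lambda\subset\mathbb Z^d$ is finite, $\phi=0$ outside $\Lambda$, the first sum runs over the edges of $\mathbb Z^d$, the $\eta(x)$ are i.i.d., and $\lambda>0$ is the 'disorder strength'. Given $\eta$, the surface is sampled with probability proportional to $e^{-\beta H(\phi)}$, where $\beta\in(0,\infty]$. For $\beta=\infty$ it is sampled uniformly from the minimisers of $H$. This is the integer-valued random-field Gaussian free field. The basic question is whether it is localised, meaning that the heights stay tight as $\Lambda$ grows, or rough.

When the heights are real-valued the answer is known. Following work on gradient states in [10, 5], Dario, Harel and Peled [7] proved for uniformly convex interactions that the surface is rough for $d\le4$ and localised for $d\ge5$. The dimension $d=4$ is critical, and there the variance grows logarithmically.

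Integer heights compete with this effect, since they tend to lock the surface to a single level. Without disorder the surface roughens at high temperature for $d=2$, see [12], but is localised for $d\ge3$. Localisation under weak disorder for $d\geq3$ was proved for solid-on-solid models in [2] and for interfaces of the disordered ferromagnet in [1]. For (1), it is shown in [7] that the surface is rough for $d=1,2$, and localised for $d\ge3$ at low temperature and weak disorder. The strong disorder regime for $d\ge3$ is left open there, and a transition in $\lambda$ is conjectured for $d=3$.

In four dimensions even the expected answer is uncertain. For interfaces of the disordered ferromagnet one predicts a transition for $d=3$, see [9], but localisation at every disorder strength for $d\ge4$, see the discussion in [1]. For (1), Section 7 of [7] gives a heuristic in favour of roughness, while [1] describes the case $d=4$ as unclear. We know of no law of $\eta$ for which this question has been decided. (The integer-valued membrane model, a related surface without disorder, has recently been studied in [4].)

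In Theorem 1 we prove that the transition does occur in four dimensions whenever the characteristic function of $\eta(0)$ has compact support. In Theorem 2 we prove that strong disorder of this kind does not roughen the surface for $d\ge5$. We write $\phi=u+w$, where $u$ is the real-valued ground state. The conditional law of $w$ depends only on the 'phases' $u \bmod 1$. Lemma 2 shows that for large $\lambda$ these phases are exactly independent and uniform, and that $w$ is uncorrelated with $u$. This is a lattice version of Widrow's quantisation theorem from signal processing, see [18, 16]. What makes it useful here is that the threshold for $\lambda$ does not depend on $\Lambda$.

It then remains to show that $w$ is no larger than $u$. For this we start from an argument of Dembin, Elboim, Hadas and Peled [8], which combines shifts of the disorder with concentration of the energy. In four dimensions their argument bounds the height by $\log L$, whereas $u$ has size $\sqrt{\log L}$. Proposition 2 removes this loss by showing that different scales contribute almost orthogonally.

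The limitation of our results is the assumption on the characteristic function, which excludes Gaussian disorder. We do not settle the Gaussian case. In Section 6 we show that the assumption holds after adding an arbitrarily small independent perturbation to the disorder, and we prove a partial result for the Gaussian law itself.

### 1.1 Assumptions

We make two assumptions on the common law of the $\eta(x)$. The first is all that is needed at weak disorder, and the second is used at strong disorder. Laws satisfying both are given in Section 6.1.

**A1. (Moments)** One has $E\eta(0)=0$, $E\eta(0)^2=1$ and $E|\eta(0)|^p<\infty$ for every $p>0$.

**A2. (Band-Limited Disorder)** There exists $T>0$ such that $\psi(t):=Ee^{it\eta(0)}$ vanishes for $|t|\ge T$.

Under A2 we set
$$\lambda_*:=\frac{4dT}{\pi}.$$
Throughout, $P$ and $E$ refer to the joint law of $(\eta,\phi)$, and $\Lambda_L:=\{-L,\dots,L\}^d$.

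### 1.2 Phases and Set-Up

Functions on $\Lambda$ are extended by zero. Let $A$ be the Dirichlet Laplacian, $(Av)(x)=\sum_{y\sim x}(v(x)-v(y))$ for $x\in\Lambda$. Let $G:=A^{-1}$ and $Q(v):=\langle v,Av\rangle$. As in [7] we complete the square,
$$H(\phi)=\tfrac12Q(w)-\tfrac12Q(u),\qquad u:=\lambda G\eta,\qquad w:=\phi-u.\tag{2}$$
For $\theta\in\mathbb R^\Lambda$ let $\nu_\theta$ be the probability measure on $\mathbb Z^\Lambda-\theta$ with weights $e^{-\beta Q(w)/2}$. For $\beta=\infty$ it is uniform on the minimisers of $Q$. This is the shifted integer-valued field considered in [13]. It depends only on the class of $\theta$ in the torus $\mathbb T:=(\mathbb R/\mathbb Z)^\Lambda$, and for fixed $\Lambda$ and $\beta$ its moments are bounded in $\theta$. By (2), the law of $w$ given $\eta$ is $\nu_u$.

We identify $\mathbb Z^\Lambda$-periodic functions with functions on $\mathbb T$. We write $\|\cdot\|_p$ for the $L^p$ norm under the uniform measure on $\mathbb T$, and $\partial_v$ for the derivative in the direction $v\in\mathbb R^\Lambda$. Let us call $f:\mathbb R^\Lambda\to\mathbb R$ *admissible* if it is $\mathbb Z^\Lambda$-periodic and $\frac12Q-f$ is convex. Such functions are Lipschitz, and hence differentiable almost everywhere. Our main example is the free energy
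$$X(\theta):=-\frac1\beta\log\sum_{\phi\in\mathbb Z^\Lambda}e^{-\beta Q(\phi-\theta)/2},$$
which for $\beta=\infty$ is read as $\frac12\min_\phi Q(\phi-\theta)$.

**Lemma 1.** *The function $X$ is admissible, and $\nabla X(\theta)=-A\,\nu_\theta(w)$ for almost every $\theta$. Furthermore, for $x\in\Lambda$ and $g:=G(x,\cdot)$,*
$$\int_{\mathbb T}\nu_\theta\big(w(x)^2\big)\,d\theta=\|\partial_gX\|_2^2+\beta^{-1}G(x,x).\tag{3}$$

*Proof.* Periodicity is clear. The function $\frac12Q-X$ is a positive multiple of the logarithm of a sum of exponentials of affine functions, or for $\beta=\infty$ a maximum of affine functions. It is therefore convex.

For $\beta<\infty$, differentiating the sum gives the formula for $\nabla X$. Since $Ag=\delta_x$, one obtains
$$\partial_gX=-\nu_\theta(w(x)),\qquad \partial_g^2X=G(x,x)-\beta\operatorname{Var}_{\nu_\theta}(w(x)).$$
The integral of $\partial_g^2X$ over $\mathbb T$ vanishes, which gives (3).

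For $\beta=\infty$, the minimising $\phi$ is unique and locally constant for $\theta$ outside a countable union of hyperplanes. At such points the formula for $\nabla X$ holds and $\nu_\theta$ is a point mass, so (3) follows again. ∎

### 1.3 Level Sets of the Green Function

Let $d\ge3$ and let $G_\infty$ be the Green function of $\mathbb Z^d$, normalised as $G$ is. By the maximum principle and Theorem 4.3.1 in [14], there is $c_0=c_0(d)$ such that for every finite $\Lambda$
$$0\le G(x,y)\le G_\infty(x-y)\le c_0(1+|x-y|)^{2-d}.\tag{4}$$
For $d=4$ the same theorem gives $G_\infty(y)=(4\pi^2|y|^2)^{-1}+O(|y|^{-4})$. When $\Lambda=\Lambda_L$, the maximum principle shows that $G_\infty(y)-G(0,y)=O(L^{-2})$ on $\Lambda_L$. Summing, one has
$$\sum_{y\in\Lambda_L}G(0,y)^2=\frac{\log L}{8\pi^2}+O(1),\qquad d=4.\tag{5}$$
We shall separate scales by cutting $G(x,\cdot)$ along its level sets.

**Proposition 1.** *Let $d\ge3$, $x\in\Lambda$ and $g=G(x,\cdot)$. Let $J\ge0$ be the least integer with $2^{Jd}\ge|\Lambda|$. Then there exist sets $\emptyset=S_0\subset S_1\subset\dots\subset S_{J+1}=\Lambda$, functions $v_0,\dots,v_J$ with sum $g$, and $c=c(d)$, such that*

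*(i) $|S_j|\le c2^{jd}$, and $v_k$ is supported in $S_{k+1}$,*

*(ii) $Q(v_k)\le c2^{-k(d-2)}$.*

*Proof.* For $0\le j\le J$ let $\ell_j:=c_02^{-j(d-2)}$ and $S_j:=\{g>\ell_j\}$. Let $\ell_{J+1}:=0$ and $v_k:=(g\wedge\ell_k-\ell_{k+1})_+$. By (4) one has $0\le g\le\ell_0$, so the $v_k$ sum to $g$, and (i) also follows from (4).

Now $v_k$ is a nondecreasing 1-Lipschitz function of $g$. On each edge, the squared increment of $v_k$ is therefore at most the product of the increments of $v_k$ and $g$. Hence $Q(v_k)\le\langle v_k,Ag\rangle=v_k(x)\le\ell_k$. ∎

### 1.4 Main Theorems

In both theorems the constants depend only on $d$ and the law of $\eta(0)$.

**Theorem 1.** *Let A1 and A2 hold, let $d=4$, and let $\Lambda=\Lambda_L$ with $L\ge2$. Then there exist $\lambda_0,\beta_0,c>0$ such that the following hold.*

*(i) For $\lambda\le\lambda_0$ and $\beta\in[\beta_0,\infty]$ one has $E\phi(x)^2\le c$ for every $x\in\Lambda_L$.*

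*(ii) For $\lambda\ge\lambda_*$ and $\beta\in(0,\infty]$ one has*
$$\lambda^2\Big(\frac{\log L}{8\pi^2}-c\Big)\le E\phi(0)^2\le\Big(\frac{\lambda^2}{8\pi^2}+c\Big)\log L+c(\lambda^2+\beta^{-1}),$$
*and additionally*
$$\sup_{k\in\mathbb Z}P(\phi(0)=k)\le\frac{c}{\lambda\sqrt{\log L}}.$$

**Theorem 2.** *Let A1 and A2 hold and let $d\ge5$. Then there exists $c>0$ such that for every $\lambda\ge\lambda_*$, $\beta\in(0,\infty]$, finite $\Lambda$, $x\in\Lambda$ and $f\in\mathbb R^\Lambda$*
$$E\phi(x)^2\le c(1+\lambda^2+\beta^{-1}),\qquad E\langle f,\phi\rangle^2\ge\lambda^2|Gf|^2.$$

**Remark 1.** The coefficient $\lambda^2/8\pi^2$ is that of the real-valued surface, so Theorem 1 identifies the coefficient of $\log L$ up to a relative error $O(\lambda^{-2})$. Likewise $\lambda^2|Gf|^2$ is the variance of $\langle f,u\rangle$. Thus for $d\ge5$, although the surface is localised, its averages fluctuate at least as much as those of the real-valued ground state.

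**Remark 2.** Theorem 1(i) is the analogue of the localisation theorem in [7]. A law satisfying A2 has no exponential moment, since otherwise $\psi$ would be analytic. We therefore include a proof which uses only polynomial moments.

**Remark 3.** We make no claim for $\lambda_0<\lambda<\lambda_*$. In particular we do not show that there is a single critical value of $\lambda$.

## 2 Preliminary Bounds

**Note 1.** The letter $c$ denotes a positive constant whose value may vary between occurrences. It **never depends on $\Lambda$, $\lambda$ or $\beta$**. We write $c_p$ if it also depends on an exponent $p$.

In this section we separate the contributions of $u$ and $w$ at strong disorder. The results hold in every dimension.

**Lemma 2.** *Let A2 hold and let $\lambda\ge\lambda_*$. Then for every $f\in[-\pi,\pi]^\Lambda$ and every bounded Borel function $\Phi$ on $\mathbb T$*
$$E\big[e^{i\langle f,u\rangle}\Phi(u)\big]=E\big[e^{i\langle f,u\rangle}\big]\int_{\mathbb T}\Phi(\theta)\,d\theta.$$

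*Proof.* Let $q\in\mathbb Z^\Lambda\setminus\{0\}$ and $\xi:=G(f+2\pi q)$. The absolute values in each row of $A$ sum to at most $4d$, so
$$\pi\le|f+2\pi q|_\infty=|A\xi|_\infty\le4d|\xi|_\infty.$$
Hence $\lambda|\xi(y)|\ge T$ for some $y\in\Lambda$. By independence and A2,
$$Ee^{i\langle f+2\pi q,u\rangle}=\prod_{y\in\Lambda}\psi(\lambda\xi(y))=0.$$
Now consider the complex measure $B\mapsto E[e^{i\langle f,u\rangle}1_{\{u\bmod1\in B\}}]$ on $\mathbb T$. We have shown that its Fourier coefficients vanish at every nonzero frequency. It is therefore the uniform measure multiplied by its total mass. ∎

**Lemma 3.** *Let A1 and A2 hold and let $\lambda\ge\lambda_*$. Then $E[u(y)w(x)]=0$ for all $x,y\in\Lambda$, and with $g=G(x,\cdot)$*
$$E\phi(x)^2=\lambda^2|g|^2+\|\partial_gX\|_2^2+\beta^{-1}G(x,x).\tag{6}$$

*Proof.* Apply Lemma 2 with $f=s\delta_y$ and $\Phi(\theta)=\nu_\theta(w(x))$, and differentiate at $s=0$. Since $Eu(y)=0$, this gives $E[u(y)w(x)]=0$. Therefore $E\phi(x)^2=Eu(x)^2+Ew(x)^2$, where the first term equals $\lambda^2|g|^2$. By Lemma 2 with $f=0$, the second term equals the left side of (3). ∎

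**Lemma 4.** *Let A1 and A2 hold and let $\lambda\ge\lambda_*$. Then for every $x\in\Lambda$ and $k\in\mathbb Z$, with $g=G(x,\cdot)$,*
$$P(\phi(x)=k)\le\frac{c}{\lambda|g|}.$$

*Proof.* First observe that $|\psi(t)|\le e^{-t^2/c}$ for all $t$. Near zero this follows from A1, and for $|t|\ge T$ from A2. In between one has $|\psi|<1$, because $\psi$ is integrable and so $\eta(0)$ has a density, and the bound follows by compactness.

Now let $|s|\le\pi$ and apply Lemma 2 with $f=s\delta_x$ and $\Phi(\theta)=\nu_\theta(e^{isw(x)})$. Since $|\Phi|\le1$,
$$\big|Ee^{is\phi(x)}\big|\le\big|Ee^{isu(x)}\big|=\prod_y|\psi(s\lambda g(y))|\le e^{-s^2\lambda^2|g|^2/c}.$$
As $\phi(x)$ is an integer, the result follows by Fourier inversion over $[-\pi,\pi]$. ∎

## 3 Phase Bounds

The only unknown term in (6) is $\|\partial_gX\|_2^2$, which involves neither $\lambda$ nor the law of $\eta$. We bound it in Proposition 2 by integrating out the phases one scale at a time. Lemma 5 shows that integrating out the phases in a set $S$ changes $X$ by order $|S|^{1/2}$. Lemma 6 converts this into two bounds on derivatives.

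For $S\subset\Lambda$ let
$$E_Sf(\theta):=\int_{[0,1]^S}f(\theta+a)\,da.$$
On $\mathbb T$ this is the conditional expectation given the coordinates outside $S$, and on Lipschitz functions it commutes with $\partial_v$. Translating $Q$ changes it by an affine function, so translates of an admissible function are admissible. Consequently $E_Sf$ is admissible whenever $f$ is.

**Lemma 5.** *Let $f$ be admissible and $S\subset\Lambda$. Then $\|f-E_Sf\|_4\le c|S|^{1/2}$.*

*Proof.* Fix $\theta$ and $y$, and let $h(t):=f(\theta+t\delta_y)$. Then $h$ is 1-periodic and $t\mapsto d\,t^2-h(t)$ is convex. Let $t_0$ minimise $h$. By convexity there exists $b$ such that
$$h(t)\le h(t_0)+b(t-t_0)+d\,(t-t_0)^2\qquad\text{for all }t,$$
and minimality forces $b=0$. The oscillation of $h$ is therefore at most $d/4$. McDiarmid's inequality [15], applied to the coordinates in $S$ with the others fixed, shows that the set $\{|f-E_Sf|>r\}$ has measure at most $2\exp(-32r^2/(d^2|S|))$. The result follows by integration. ∎

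Part (i) of the next lemma is the argument of [8]. Part (ii) places no restriction on the support of $v$, and so allows us to compare different scales.

**Lemma 6.** *Let $f$ be admissible, $S\subset\Lambda$ and $v\in\mathbb R^\Lambda$. Then*

*(i) if $v$ is supported in $S$, one has $\|\partial_vf\|_4\le c|S|^{1/4}Q(v)^{1/2}$,*

*(ii) for arbitrary $v$, one has $\|\partial_v(f-E_Sf)\|_1\le c|S|^{1/4}Q(v)^{1/2}$.*

*Proof.* Let $h:=f-E_Sf$, and for $t\in\mathbb R$ define
$$R_tf(\theta):=f(\theta)+t\,\partial_vf(\theta)+\tfrac12t^2Q(v)-f(\theta+tv).$$
By admissibility $R_tf\ge0$ almost everywhere. The uniform measure is translation invariant and $\partial_vf$ has mean zero, so
$$\|R_tf\|_1=\tfrac12t^2Q(v).\tag{7}$$

For (i), note that $E_Sf$ is invariant under shifts along $v$. The inequalities $R_{\pm t}f\ge0$ then give, for $t>0$,
$$t|\partial_vf(\theta)|\le\tfrac12t^2Q(v)+|h(\theta+tv)-h(\theta)|+|h(\theta-tv)-h(\theta)|.$$
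Hence $\|\partial_vf\|_4\le\frac12tQ(v)+4\|h\|_4/t$.

For (ii), one writes
$$t\,\partial_vh(\theta)=h(\theta+tv)-h(\theta)+R_tf(\theta)-R_t(E_Sf)(\theta).$$
Applying (7) to both $f$ and $E_Sf$, one obtains $\|\partial_vh\|_1\le tQ(v)+2\|h\|_1/t$.

In each case the result follows from Lemma 5 on optimising over $t>0$. ∎

**Proposition 2.** *Let $d\ge4$, $x\in\Lambda$ and $g=G(x,\cdot)$. Then*
$$\|\partial_gX\|_2^2\le\begin{cases}c(1+\log|\Lambda|),&d=4,\\ c,&d\ge5.\end{cases}$$

*Proof.* Take $S_j$ and $v_k$ from Proposition 1 and let $X_j:=E_{S_j}X$. Then each $X_j$ is admissible, $X_0=X$, and $X_{J+1}$ is constant. The functions $\partial_gX_j=E_{S_j}\partial_gX$ form a reverse martingale, so
$$\|\partial_gX\|_2^2=\sum_{j=0}^J\|\partial_g(X_j-X_{j+1})\|_2^2.\tag{8}$$
Let us fix $j$ and split
$$\partial_g(X_j-X_{j+1})=\sum_{k=0}^JD_{j,k},\qquad D_{j,k}:=\partial_{v_k}(X_j-X_{j+1}).$$
If $k<j$ then $v_k$ is supported in $S_j$. Neither $X_j$ nor $X_{j+1}$ depends on those coordinates, so $D_{j,k}=0$.

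Now let $k\ge j$. Applying Lemma 6(i) to $X_j$ and to $X_{j+1}$, with $S=S_{k+1}$, one has
$$\|D_{j,k}\|_4\le c\,2^{kd/4}2^{-k(d-2)/2}=c\,2^{k(4-d)/4}.$$
Since $X_{j+1}=E_{S_{j+1}}X_j$, Lemma 6(ii) applies with the smaller set $S=S_{j+1}$, and gives
$$\|D_{j,k}\|_1\le c\,2^{jd/4}2^{-k(d-2)/2}=c\,2^{-(k-j)d/4}\,2^{k(4-d)/4}.$$
Therefore, by Hölder's inequality,
$$\|D_{j,k}\|_2\le\|D_{j,k}\|_1^{1/3}\|D_{j,k}\|_4^{2/3}\le c\,2^{-(k-j)d/12}\,2^{k(4-d)/4}.$$
As $d\ge4$, summing over $k\ge j$ yields $\|\partial_g(X_j-X_{j+1})\|_2\le c2^{j(4-d)/4}$. Substituting into (8) one obtains
$$\|\partial_gX\|_2^2\le c\sum_{j=0}^J2^{j(4-d)/2},$$
and the result follows since $J\le1+\log|\Lambda|$. ∎

## 4 Contour Bounds

We now turn to weak disorder, where we shall use a Peierls argument. The input is Proposition 3, which bounds the total field inside a contour by a multiple of the size of its boundary. For Gaussian fields, bounds of this kind go back to [3, 11]. To treat heavier tails we combine a dyadic decomposition with the covering argument used for greedy lattice animals in [6].

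Let $\mathcal C_n(x)$ be the family of finite sets $\Gamma\ni x$ such that both $\Gamma$ and $\mathbb Z^d\setminus\Gamma$ are connected and the edge boundary $\partial\Gamma$ has $n$ edges. The *inner boundary* of $\Gamma$ is the set of its vertices which lie on an edge of $\partial\Gamma$. We call a set $*$-connected if it is connected when points at $\ell^\infty$ distance one are joined.

We use two standard facts. First, the inner boundary of $\Gamma\in\mathcal C_n(x)$ is $*$-connected, see [17]. Second, there are at most $c^m$ $*$-connected sets of at most $m$ points containing a given point. Every coordinate hyperplane meeting $\Gamma$ contains an edge of $\partial\Gamma$, so $\Gamma\subset x+\Lambda_n$. Since $\Gamma$ is determined by $\partial\Gamma$, it follows that for some $c_1=c_1(d)$
$$|\mathcal C_n(x)|\le c_1^n.\tag{9}$$

**Proposition 3.** *Let A1 hold and let $d\ge3$. Then there exists $K>0$ such that for every $p>0$, $n\ge1$ and $x\in\mathbb Z^d$*
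$$P\Big(\Big|\sum_{y\in\Gamma}\eta(y)\Big|>Kn\ \text{ for some }\Gamma\in\mathcal C_n(x)\Big)\le c_pn^{-p}.$$

*Proof. Step i)* We first split the sum into scales. Partition $\mathbb Z^d$ into dyadic cubes of side $2^k$, which we call $k$-cubes. Let $\eta_k$ be the function equal on each $k$-cube to the average of $\eta$ over that cube. For a $k$-cube $B$ with $k\ge1$ set
$$Z_B:=2^{kd/2}\max_B|\eta_{k-1}-\eta_k|.$$
For fixed $k$ these variables are independent, and by the Marcinkiewicz–Zygmund inequality $EZ_B^p\le c_p$. The variances of $\eta_k(y)$ are summable in $k$, so almost surely $\eta=\sum_{k\ge1}(\eta_{k-1}-\eta_k)$ pointwise.

Let $\Gamma\in\mathcal C_n(x)$, and let $n_B$ be the number of edges of $\partial\Gamma$ with both ends in $B$. Since $\eta_{k-1}-\eta_k$ sums to zero over $B$, the isoperimetric inequality in a cube gives
$$\Big|\sum_{\Gamma\cap B}(\eta_{k-1}-\eta_k)\Big|\le2^{-kd/2}Z_B\min\{|B\cap\Gamma|,|B\setminus\Gamma|\}\le c\,2^{-kd/2}Z_B\,2^kn_B\le c\,2^{-k/2}Z_Bn_B.$$
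For each $k$ one has $\sum_Bn_B\le n$ and $n_B\le d2^{kd}$. Additionally
$$Z_B\le2^{\lceil k/4\rceil}+\sum_{j\ge k/4}2^{j+1}1_{\{Z_B>2^j\}}.$$
Let $N_{j,k}(\Gamma)$ be the number of $k$-cubes $B$ which meet the inner boundary of $\Gamma$ and satisfy $Z_B>2^j$. Summing over $B$ and $k$, one obtains
$$\Big|\sum_{y\in\Gamma}\eta(y)\Big|\le cn+c\sum_{j\ge1}2^{(4d+1)j}\sum_{k=1}^{4j}N_{j,k}(\Gamma).\tag{10}$$
Set $r_j:=2^{(4d+2)j}$. Since $\sum_jj2^{-j}<\infty$, by (10) it suffices to show that, outside an event of probability at most $c_pn^{-p}$,
$$N_{j,k}(\Gamma)\le cn/r_j\qquad\text{for all }\Gamma\in\mathcal C_n(x),\ j\ge1,\ 1\le k\le4j,\tag{11}$$
with $c$ independent of $p$.

*Step ii)* Suppose $r_j>\sqrt n$. For each $k$, at most $(2n+1)^d$ of the $k$-cubes meet $x+\Lambda_n$. By Markov's inequality, for any $q>0$, the probability that some $N_{j,k}(\Gamma)$ with $r_j>\sqrt n$ and $k\le4j$ is nonzero is at most
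$$(2n+1)^d\sum_{j:\,r_j>\sqrt n}4j\,c_qr_j^{-q}.$$
This is at most $c_pn^{-p}$ for $q$ large enough.

*Step iii)* Now fix $j$ with $r_j\le\sqrt n$, and fix $k\le4j$. Group the $k$-cubes into dyadic blocks of side $r_j2^k$. The inner boundary of $\Gamma$ is traversed by a $*$-path of at most $2n$ steps, and any $r_j$ consecutive steps meet at most $3^d$ blocks. The blocks met by the inner boundary therefore form a $*$-connected family of size at most $M:=\lceil3^{d+1}n/r_j\rceil$. There are at most $(2n+1)^dc^M$ such families meeting $x+\Lambda_n$.

Each block contains $r_j^d$ of the $k$-cubes, and $P(Z_B>2^j)\le cr_j^{-d}$. For a fixed family, the number $N$ of its $k$-cubes with $Z_B>2^j$ is thus a sum of independent Bernoulli variables with mean at most $cM$. Hence $Ee^N\le e^{cM}$. For a sufficiently large constant $K'$, the probability that $N>K'M$ for some family is then at most
$$(2n+1)^de^{-M}\le(2n+1)^de^{-\sqrt n}.$$
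There are at most $c(1+\log n)^2$ pairs $(j,k)$ in this step, so a union bound completes the proof of (11). ∎

## 5 Proofs of Theorems 1 and 2

*Proof of Theorem 1.* We begin with (ii). The lower bound follows from (6) and (5), since the last two terms of (6) are nonnegative. The upper bound follows from the same two identities, together with Proposition 2 and the bound $G(0,0)\le c_0$. By (5) and the bound $G(0,0)\ge1/8$ one has $|G(0,\cdot)|^2\ge c^{-1}\log L$, so the final claim follows from Lemma 4.

For (i), take $K$ from Proposition 3 and $c_1$ from (9). Let $\lambda_0:=1/(4K)$, and choose $\beta_0\ge1$ such that $c_1e^{-\beta_0/4}\le\frac12$. By applying the same argument to $(-\eta,-\phi)$, it suffices to bound $E\phi(x)_+^2$.

On the event $\{\phi(x)\ge1\}$, let $D$ be the connected component of $x$ in $\{\phi\ge1\}$. Let $\Gamma_\phi$ be the complement of the infinite component of $\mathbb Z^d\setminus D$. Then $\Gamma_\phi\subset\Lambda_L$, and $\Gamma_\phi\in\mathcal C_n(x)$ for $n=|\partial\Gamma_\phi|$. Let $F_n$ be the event that $\phi(x)\ge1$ and $|\partial\Gamma_\phi|=n$.

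Suppose $\Gamma_\phi=\Gamma\in\mathcal C_n(x)$. Across each edge of $\partial\Gamma$ the height inside exceeds the height outside by at least one, so
$$H(\phi)-H(\phi-1_\Gamma)\ge\frac n2-\lambda\sum_{y\in\Gamma}\eta(y).$$
Outside the event in Proposition 3, the right side is at least $n/4$. Since $\phi\mapsto\phi-1_\Gamma$ is injective, the conditional probability of $\{\Gamma_\phi=\Gamma\}$ given $\eta$ is then at most $e^{-\beta n/4}$, and is zero if $\beta=\infty$. By (9),
$$P(F_n)\le c_pn^{-p}+2^{-n}.\tag{12}$$

It remains to bound the height on $F_n$. One has $\phi\le0$ on the outer boundary of $D$, and $D\subset x+\Lambda_n$. The maximum principle, together with (4) applied to the domain $D$, therefore gives
$$\phi(x)\le c_0\sum_{y\in\Lambda_L\cap(x+\Lambda_n)}|A\phi(y)|\qquad\text{on }F_n.\tag{13}$$
Given $\eta$ and the other heights, $\phi(y)$ takes the value $k\in\mathbb Z$ with weight $e^{-\beta d(k-z)^2}$, where
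$$z:=\frac1{2d}\Big(\lambda\eta(y)+\sum_{y'\sim y}\phi(y')\Big).$$
Comparing with the integer nearest to $z$ and using $\beta\ge1$, the probability of $k$ is at most $e^{-d((k-z)^2-1/4)}$ whenever $|k-z|>\frac12$. For $\beta=\infty$ one simply has $|\phi(y)-z|\le\frac12$. Since $A\phi(y)=\lambda\eta(y)+2d(\phi(y)-z)$ and $\lambda\le\lambda_0$, it follows that $E|A\phi(y)|^4\le c$. By (13) and the Cauchy–Schwarz inequality,
$$E\phi(x)_+^2\le c\sum_{n\ge1}n^{2d}P(F_n)^{1/2},$$
and this is bounded by (12) with $p=4d+4$. ∎

*Proof of Theorem 2.* For $d\ge5$, the bound (4) gives $|G(x,\cdot)|^2\le c$ and $G(x,x)\le c$. The first claim then follows from (6) and Proposition 2. For the second, Lemma 3 gives
$$E\langle f,\phi\rangle^2=E\langle f,u\rangle^2+E\langle f,w\rangle^2\ge\lambda^2|Gf|^2.\qquad∎$$

## 6 Examples

### 6.1 Small perturbations of an arbitrary law

Let $h\ne0$ be a real, even, smooth function with compact support. Its Fourier transform $\hat h$ is real, even and rapidly decreasing. The probability density proportional to $\hat h^2$ therefore has mean zero and finite moments of all orders. Its characteristic function is proportional to $h*h$, which has compact support. Rescaling to unit variance, one obtains a random variable $\zeta$ satisfying A1 and A2, say with $T=T_\zeta$.

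Now let $\eta_0$ be independent of $\zeta$ and satisfy A1. For instance, $\eta_0$ may be standard Gaussian or uniform on $\{-1,1\}$. For $\epsilon\in(0,1)$ the variable
$$\sqrt{1-\epsilon^2}\,\eta_0+\epsilon\zeta$$
satisfies A1, and it satisfies A2 with $T=T_\zeta/\epsilon$. Theorems 1 and 2 therefore apply to it, however small $\epsilon$ is.

### 6.2 Gaussian disorder

For Gaussian disorder the phases are only approximately uniform. We can still show that the logarithmic growth continues until $\log L$ is of order $\lambda^2$. Whether it continues for all $L$ remains open.

**Proposition 4.** *Let $d=4$ and let $\eta(0)$ be standard Gaussian. Then there exists $c>0$ such that for every $\lambda\ge c$, $\beta\in(0,\infty]$ and $L\ge2$*
$$\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}E\phi(x)^2\ge c^{-1}\lambda^2\min\{\log L,\lambda^2\}.$$

*Proof.* The eigenvalues of $A$ are at most $16$, so the covariance $\lambda^2G^2$ of $u$ dominates $s^2I$, where $s:=\lambda/16$. Thus $u$ has the law of an i.i.d. $\mathcal N(0,s^2)$ vector plus an independent Gaussian vector. The density of $\mathcal N(0,s^2)$ modulo one is at least $1-\epsilon$, where
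$$\epsilon:=2\sum_{n\ge1}e^{-2\pi^2s^2n^2}\le e^{-\lambda^2/c}.$$
We may therefore couple $u\bmod1$ with a random set $S$, containing each site with probability $\epsilon$, such that given $S$ the law of $u\bmod1$ is invariant under shifts supported outside $S$.

The smooth function $\Psi(v):=EX(u+v)$ then equals $EX(u+v1_S)$. By admissibility of $X$,
$$\Psi(v)+\Psi(-v)-2\Psi(0)\le EQ(v1_S)\le16\epsilon|v|^2.$$
Hence $\partial_e^2\Psi(0)\le16\epsilon$ for every unit vector $e$.

Let $e$ be a unit eigenvector of $A$ with eigenvalue $a\ge32\epsilon$, and let $Z:=\langle\eta,e\rangle$. Then $u$ is the sum of $(\lambda Z/a)e$ and a vector independent of $Z$. By Lemma 1, the conditional mean of $\langle w,e\rangle$ given $\eta$ is $-\partial_eX(u)/a$. Gaussian integration by parts gives $E[Z\,\partial_eX(u)]=(\lambda/a)\,\partial_e^2\Psi(0)$, and so
$$E[Z\langle\phi,e\rangle]=\frac\lambda a-\frac\lambda{a^2}\partial_e^2\Psi(0)\ge\frac\lambda{2a}.$$
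By the Cauchy–Schwarz inequality, $E\langle\phi,e\rangle^2\ge\lambda^2/(4a^2)$.

The eigenvalues of $A$ on $\Lambda_L$ are indexed by $k\in\{1,\dots,2L+1\}^4$ and are comparable to $|k|^2/L^2$. Summing over an orthonormal basis of eigenvectors, one obtains
$$\sum_{x\in\Lambda_L}E\phi(x)^2\ge c^{-1}\lambda^2L^4\sum_{|k|\ge c\sqrt\epsilon L}|k|^{-4}\ge c^{-1}\lambda^2L^4\min\{\log L,\log(1/\epsilon)\},$$
and the result follows. ∎
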